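\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{The lattice point exponent of an arbitrary elliptic paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exponent in the lattice point problem for an elliptic paraboloid in $\R^d$, $d\ge3$, is exactly $d-2$, whatever the real quadratic form, the height and the center. This removes the rationality hypotheses from a theorem of Chamizo and Pastor. We also replace the usual factor $R^\epsilon$ by a function that is best possible in each dimension. The main tool is a divisor bound in several variables, obtained from interpolation determinants.
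\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $\mathcal K\subset\R^d$ be a convex body and let $\mathcal N(R)$ count the points of $\Z^d$ in the dilate $R\mathcal K$. Lattice point theory studies the discrepancy and its exponent,
\[
\cE(R)=\mathcal N(R)-|\mathcal K|R^d,\qquad
\alpha_{\mathcal K}=\inf\big\{\alpha>0\;:\;\cE(R)=O(R^\alpha)\big\}.
\]
When $d\ge3$ and the boundary is suitably curved one expects $\alpha_{\mathcal K}\le d-2$. G\"otze \cite{Go} proved this for all ellipsoids with $d\ge5$. Low dimensions are much harder: for the ball in $\R^3$, Heath-Brown's exponent $21/16$ \cite{HB1} has only recently been lowered to $55/42$ \cite{BK}.

Parabolic bodies are more accessible. In the plane, Popov \cite{Po} reached the optimal exponent $1/2$, and Huang and Li \cite{HL} sharpened his error term for integral dilations. In higher dimensions the bodies in question are
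\begin{equation}\label{P}
\cP=\big\{(x,y)\in\R^{d-1}\times\R\;:\;|y|\le c-Q(x+\beta)\big\},
\end{equation}
where $c>0$, $\beta\in\R^{d-1}$ and $Q(x)=\frac12x^TAx$ is positive definite, with $A=(a_{ij})$ real and symmetric. Kr\"atzel \cite{Kr1,Kr2} obtained $\alpha_\cP\le d-2$ for $d\ge5$, $\beta=0$ and $Q$ rational or diagonal. Chamizo and Pastor \cite{CP} proved the same inequality for all $d\ge3$ provided that $a_{12}/a_{11},a_{22}/a_{11}\in\Q$, and showed that equality holds if $\beta=0$ and both $c$ and $Q$ are rational. Neither hypothesis is needed.

\begin{theorem}\label{main}
Every paraboloid \eqref{P} with $d\ge3$ satisfies $\alpha_\cP=d-2$.
\end{theorem}

The upper bound holds in the following precise form.

\begin{theorem}\label{upper}
For every $Q$, $c$ and $\epsilon>0$ we have $\cE(R)\ll R^{d-2}F_d(R)$ as $R\to\infty$, uniformly in $\beta$, where
\[
F_d(R)=\begin{cases}
\exp\big((\log2+\epsilon)\frac{\log R}{\log\log R}\big)&\text{if }d=3,\\[2pt]
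\exp\big((2+\epsilon)\frac{\sqrt{\log R}}{\log\log R}\big)&\text{if }d=4,\\[2pt]
\log\log R&\text{if }d=5,\\
1&\text{if }d\ge6.
\end{cases}
\]
This is best possible. For $\cP_0=\{|y|\le1-x_1^2-\dots-x_{d-1}^2\}$ the bound is false with any $\epsilon<0$ when $d=3,4$, and $\cE(R)$ is not $o(R^{d-2}F_d(R))$ when $d\ge5$.
\end{theorem}

For $d\ge6$ the upper bound also follows by slicing $\cP$ into ellipsoids and applying G\"otze's theorem, in the version with shifts of \cite{GZ}. Our main concern is with low dimensions. For $d=4$ slicing would require the conjectured bound for three-dimensional ellipsoids, and for $d=3$ not even the conjectured bound for ellipses would suffice. The lower bound for $\cP_0$ with $d=3$ is due to Chamizo and Pastor \cite[\S5]{CP}. For $d=4$ and $d=5$ their $\Omega$-results have the smaller factors $\log\log R$ and $\sqrt{\log\log R}$.

When $d\ge4$, the lower bound in Theorem~\ref{main} comes from a second main term, produced by the edge of $\cP$. Put
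\[
\kappa=\frac{d-1}{12}\,V_Q\,c^{(d-3)/2},\qquad V_Q=\operatorname{vol}\{x:Q(x)\le1\}.
\]

\begin{theorem}\label{second}
Let $d\ge4$. For each $\epsilon>0$ there is $\delta>0$ such that
\[
\cE(R)=\kappa R^{d-2}+O\big(R^{d-2-\delta}\big)
\]
for all $R\in[T,2T]$ outside a set of measure $O(T^\epsilon)$. If some ratio $a_{ij}/a_{11}$ is irrational and not a Liouville number, the formula holds for all large $R$, with some $\delta>0$.
\end{theorem}

The discrepancy is controlled by exponential sums with phase $mQ(x)/R$, averaged over the integer $m$. In \cite{CP} these sums are bounded through the modular transformation of a binary theta function, which is where rationality enters. We instead show that a large sum forces $m$ to divide many vectors of a Bohr set that does not depend on $m$. Applying the divisor bound to these vectors one at a time loses a power of $R$. An interpolation determinant treats them all at once and avoids the loss.

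\medskip

The divisor bound is proved in \S2 and applied to exponential sums in \S3. The upper bounds and Theorem~\ref{second} are deduced in \S4. The remaining lower bounds are in \S5.

\medskip

We write $n=d-1$, $e(u)=e^{2\pi iu}$, $\psi(u)=u-\lfloor u\rfloor-\frac12$ and $\cL(u)=\log u/\log\log u$. The norm $|\cdot|$ on vectors and matrices is the maximum norm, and $m\sim K$ means $K\le m<2K$. As usual, $\tau$, $\omega$ and $\Lambda$ are the number of divisors, the number of distinct prime factors and von Mangoldt's function. The letter $C$ denotes constants that may change from line to line. Throughout, $R$ is large, and a quantity is \emph{negligible} if it is $O(R^{-j})$ for every $j$. We use the classical bounds \cite[\S I.5]{Te}
\begin{gather}
\tau(v)\le e^{(\log2+o(1))\cL(v)},\qquad \sum_{q\mid v}q^{-1}\ll\log\log v,\label{div1}\\
\sum_{q\mid v}q^{-1/2}\le\exp\Big((2+o(1))\frac{\sqrt{\log v}}{\log\log v}\Big),\label{div2}
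\end{gather}
and the estimate of Landau and Hlawka \cite{Hl}: for $n\ge2$, $r\ge1$ and uniformly in $\alpha\in\R^n$,
\begin{equation}\label{landau}
\#\{x\in\Z^n:Q(x+\alpha)\le r^2\}=V_Qr^n+O\big(r^{n-2+2/(n+1)}\big).
\end{equation}

\section{A divisor bound in several variables}

A set of integer points that lies on no hypersurface of small degree can collapse modulo $m$ for only a few $m$. In this section the constants depend only on $n$ and $\epsilon$.

\begin{proposition}\label{sieve}
Let $H\ge16$, let $D\ge1$ be an integer, and suppose that no nonzero polynomial of degree at most $D$ vanishes on $\cA\subset\Z^n\cap[-H,H]^n$. Let $\nu(m)$ be the number of classes modulo $m$ met by $\cA$, and let $\mathcal M$ be the set of $m\ge1$ with $\nu(m)\le D^n/(2\cdot n!)$. Then
\[
\sum_{m\in\mathcal M}\nu(m)^{-1/n}\ll e^{C\cL(H)}.
\]
Moreover, for each $\epsilon>0$ there is $s>0$ such that the terms with $\omega(m)\le s\cL(H)$ contribute $O(e^{\epsilon\cL(H)})$.
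\end{proposition}

For prime moduli this kind of statement is familiar. It is the principle behind Gallagher's larger sieve \cite{Ga} and the determinant method of Bombieri and Pila, Heath-Brown and Salberger \cite{BP,HB2,Sa}; see also \cite{Wa,Le} for sieves in several variables. We need all moduli. For that purpose we arrange the determinant inequality so that it can be iterated.

For a finite set $\cC\subset\Z^n$, let $h_\cC(t)$ be the dimension of the space of functions on $\cC$ given by polynomials of degree at most $t$. Put
\[
W(\cC)=\sum_{t\ge0}\big(\#\cC-h_\cC(t)\big),\qquad V_\cC(m)=\sum_{a\bmod m}W\big(\cC\cap(a+m\Z^n)\big).
\]
The number $W(\cC)$ is invariant under translations and dilations, and $W(\cC)\ge\#\cC-1$. It is the least possible sum of the degrees of $\#\cC$ monomials that are linearly independent on $\cC$. Indeed, any such family has at least $\#\cC-h_\cC(t)$ members of degree greater than $t$, and a family chosen greedily by degree has exactly that many.

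\begin{lemma}\label{det}
If $\cC\subset\Z^n\cap[-H,H]^n$ is nonempty and $H\ge1$, then
\[
\sum_{q\ge1}\Lambda(q)V_\cC(q)\le W(\cC)\log(H\,\#\cC).
\]
\end{lemma}

\begin{proof}
We claim that for any $\#\cC$ polynomials $P_i$ with integer coefficients and any prime $p$, the $p$-adic valuation of $\det(P_i(x))_{i,\,x\in\cC}$ is at least $\sum_{a\ge1}V_\cC(p^a)$. We use induction on the diameter of $\cC$, the case of one point being trivial.

By Laplace's expansion, the determinant is a signed sum of products of minors, with one minor for each class of $\cC$ modulo $p$. Write such a class as $x_0+p\,\cC'$, so that $\cC'$ has smaller diameter than $\cC$. Expand each $P_i(x_0+py)$ in monomials in $y$. The minor becomes an integral combination of terms $p^{\sum_i\deg M_i}\det(M_i(y))_{i,\,y\in\cC'}$, where the $M_i$ are monomials. In a nonzero term $\sum_i\deg M_i\ge W(\cC')$. By induction, the minor therefore has valuation at least $W(\cC')+\sum_{a\ge1}V_{\cC'}(p^a)$. Adding over the classes proves the claim.

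Now take for the $P_i$ independent monomials whose degrees add up to $W(\cC)$. The determinant is a nonzero integer of size at most $(\#\cC)!\,H^{W(\cC)}$, and $(\#\cC)!\le(\#\cC)^{W(\cC)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sieve}]
Choose $\cA_0\subset\cA$ with $r=\binom{D+n}{n}$ points on which the monomials of degree at most $D$ are independent, and write $V=V_{\cA_0}$. Then $V(1)\le rD$. Since $h_\cC(t)\le(t+1)^n$, we have $W(\cC)\ge u(\#\cC-u^n)$ for every integer $u\ge1$, and hence $V(m)\ge u(r-\nu(m)u^n)$. For $m\in\mathcal M$ we may take $u=\lfloor(r/2\nu(m))^{1/n}\rfloor\ge1$, which gives
\begin{equation}\label{Vlow}
V(m)\gg rD\,\nu(m)^{-1/n}\ge V(1)\,\nu(m)^{-1/n}.
\end{equation}

Each class of $\cA_0$ modulo $m$ has the form $x_0+m\,\cC$ with $\cC\subset[-2H,2H]^n$. Applying Lemma~\ref{det} to these sets $\cC$ and adding, we get
\[
\sum_{q\ge1}\Lambda(q)V(mq)\le C(\log H)V(m)\qquad\text{for every }m\ge1.
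\]
Iterating $j$ times gives $\sum_m\Lambda^{*j}(m)V(m)\le(C\log H)^jV(1)$, where $\Lambda^{*j}$ is the $j$-fold Dirichlet convolution. If $\omega(m)=j$ then $\Lambda^{*j}(m)=j!\prod_{p\mid m}\log p\ge j!\prod_{i\le j}\log(i+1)$. Therefore
\[
\sum_{\omega(m)=j}\frac{V(m)}{V(1)}\le\Big(\frac{C\log H}{j\log(j+1)}\Big)^j .
\]
Only $j\ll\log H$ occur, because $V(m)=0$ for $m>2H$. For $j\le\sqrt{\log H}$ the right side is at most $e^{o(\cL(H))}$. For larger $j=s\cL(H)$ it is at most $e^{s\log(2C/s)\cL(H)}$. The function $s\log(2C/s)$ is bounded above and tends to $0$ with $s$, so both assertions follow from \eqref{Vlow}.
\end{proof}

To verify the hypothesis we use the simplest zero estimate of transcendence theory, a special case of Philippon's theorem \cite{Ph}. We recall its proof.

\begin{lemma}\label{zero}
Let $\Sigma\subset\C^n$ be finite with $0\in\Sigma$. If a nonzero polynomial of degree at most $D$ vanishes on the $n$-fold sum $\Sigma+\dots+\Sigma$, then there is a linear subspace $U\ne\C^n$ such that $\Sigma$ is covered by at most $D^{n-\dim U}$ translates of $U$.
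\end{lemma}

\begin{proof}
Let $Z_0$ be the zero set of the polynomial and $Z_{j+1}=\bigcap_{s\in\Sigma}(Z_j-s)$. Then $Z_0\supset\dots\supset Z_n\ni0$ and $\dim Z_0<n$, so $\dim Z_j=\dim Z_{j+1}=r$ for some $j<n$ and some $r<n$. Let $Z$ be an $r$-dimensional component of $Z_{j+1}$. The translates $Z+s$ with $s\in\Sigma$ are $r$-dimensional components of $Z_j$. As $Z_j$ is defined by equations of degree at most $D$, B\'ezout's theorem shows that it has at most $D^{n-r}$ such components. The stabilizer $U$ of $Z$ is an algebraic subgroup of $\C^n$, hence a linear subspace, and $\dim U\le r$.
\end{proof}

\section{Elliptical sums on average}

Let $n\ge2$. Fix a smooth nondecreasing function $w$ with $w(u)=0$ for $u\le1$ and $w(u)=1$ for $u\ge2$, and put $w_0(u)=w(u)-w(u/2)$. For $|\alpha|\le1$ and $R^{1/4}\ll X\ll R$ consider
\[
f(x)=cR-\frac{Q(x+\alpha)}R,\qquad S_X(m)=\sum_{x\in\Z^n}w_0\Big(\frac{f(x)}X\Big)e\big(mf(x)\big).
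\]
Given $K\ge1$ with $R/X<K\le R^2$, we equip $\R^n\times\R^n$ with the norm
\[
\|(k,l)\|=\max\Big(\frac{|k|}{KX},\ X\Big|\frac{Ak}R-l\Big|\Big).
\]
For $m\sim K$, let $N(m)$ be the number of vectors of norm at most $1$ in the lattice $\Gamma_m=m\Z^n\times\Z^n$. The use of such lattices to bound quadratic sums goes back to Davenport \cite{Da} and is central in \cite{Go}.

\begin{proposition}\label{weyl}
If $1\le m\le2R/X$ then $S_X(m)\ll R^{n-1}X^{1-n/2}$. If $m\sim K$ with $K$ as above, then $S_X(m)\ll R^{n-1}X^{1-n/2}N(m)^{1/2}$.
\end{proposition}

\begin{proposition}\label{avg}
We have
\[
\sum_{m\sim K}N(m)^{1/n}\ll Ke^{C\cL(R)}.
\]
When $n=2$ one can take $C=\log2+\epsilon$ for any $\epsilon>0$.
\end{proposition}

Recall \cite[\S3.5]{TV} that if a lattice has successive minima $\lambda_i$ with respect to a norm, then
\begin{equation}\label{count}
\#\{\text{lattice vectors of norm at most }t\}\asymp\prod_i(1+t/\lambda_i),
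\end{equation}
with constants depending only on the rank.

\begin{proof}[Proof of Proposition~\ref{weyl}]
Let $G$ be smooth and supported in a cube of side $O(Z)$, $Z\ge1$, with derivatives of order $j$ of size $O_j(Z^{-j})$. For real $t$, squaring and applying Poisson summation gives
\begin{equation}\label{weyl1}
\Big|\sum_xG(x)e(tf(x))\Big|^2\ll Z^n\sum_{|h|\ll Z}\sum_{l\in\Z^n}\Big(1+Z\Big|\frac{tAh}R-l\Big|\Big)^{-n-1}\ll Z^nN^*(t,Z).
\end{equation}
Here $N^*(t,Z)$ counts the $(h,l)\in\Z^{2n}$ with $|h|\le Z$ and $|tAh/R-l|\le1/Z$. The last step holds because, on taking differences, any translate of half this box contains at most $N^*(t,Z)$ integer points.

The support of $w_0(f/X)$ lies within $O(X)$ of the ellipsoid $f=0$. It is therefore covered by $O((R/Z)^{n-1})$ cubes of side $Z$ whenever $X\ll Z\ll R$. Take $Z=X$ and a smooth partition of unity at this scale. The derivatives of $w_0(f/X)$ of order $j$ are $O_j(X^{-j})$, and $N^*(m,X)\ll N(m)$ by \eqref{count}. So \eqref{weyl1} gives the second bound.

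For the first bound take $Z=R/m$, and in each cube write $w_0(f/X)=\int\widehat w_0(\xi)e(\xi f/X)\,d\xi$. The range $|\xi|>X/2$ is negligible. In the remaining range $t=m+\xi/X\asymp m$, so $N^*(t,Z)\ll1$. Thus $S_X(m)\ll m^{n-1}(R/m)^{n/2}\ll R^{n-1}X^{1-n/2}$.
\end{proof}

For $0<t\ll1$, let $\Sigma(t)$ be the set of first components $k$ of the vectors $(k,l)\in\Z^{2n}$ of norm at most $t$. In this range $k$ determines $l$, so $N(m)=\#(\Sigma(1)\cap m\Z^n)$. Denote by $\mu_i$ the successive minima of $\Z^{2n}$, and by $\lambda_i=\lambda_i(m)$ those of $\Gamma_m$.

\begin{lemma}\label{geom}
\emph{(a)} We have $\#\Sigma(1)\gg K^n$. An affine subspace of dimension $r$ contains $O((1+tK)^r)$ points of $\Sigma(t)$.

\emph{(b)} We have $\mu_1\gg1/K$, $\lambda_1\ge1/X$ and $N(m)\asymp\prod_{i\le n}(1+1/\lambda_i)$.

\emph{(c)} Let $2\le j\le n$. If $j$ independent vectors of $\Gamma_m$ have norm at most $t$, and $t^jX^{j-2}$ is less than a small constant, then their first components are independent.
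\end{lemma}

\begin{proof}
(a) The unit ball has volume $(4K)^n$, so the lower bound follows from \eqref{count} and Minkowski's second theorem. If $k\in\Sigma(t)$ lies in a given subspace of dimension $r$, then $l$ is within $O(1)$ of another such subspace, and $|l|\ll1+tKX/R$. This leaves $O((1+tKX/R)^r)$ values of $l$. For each of them $k$ lies in a ball of radius $O(tR/X)$, which leaves $O((1+tR/X)^r)$ values of $k$. Finally, $(1+tKX/R)(1+tR/X)\ll1+tK$.

(b) A nonzero integer vector of norm at most $1$ has $k\neq0$. If $l=0$ its norm is $\gg X/R$. If $l\ne0$ then $|k|\gg R$ and its norm is $\gg R/(KX)$. Both quantities are $\gg1/K$. If the vector is in $\Gamma_m$ then $|k|\ge K$, whence $\lambda_1\ge1/X$. Next, as $A$ is symmetric,
\[
|k\cdot l'-k'\cdot l|=\Big|k\cdot\Big(l'-\frac{Ak'}R\Big)-k'\cdot\Big(l-\frac{Ak}R\Big)\Big|\le2nK\|(k,l)\|\,\|(k',l')\|.
\]
On $\Gamma_m$ this symplectic form takes values in $m\Z$, and $n+1$ independent vectors cannot be pairwise orthogonal for it. Hence $\lambda_{n+1}\gg1$, and \eqref{count} gives the formula for $N(m)$.

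(c) Write the vectors as $(mh_i,l_i)$, so that $|h_i|\le tX$; note that $tX\ge1$. If the $h_i$ were dependent, Cramer's rule would give a nontrivial relation $\sum b_ih_i=0$ with integers $b_i\ll(tX)^{j-1}$. Then $\sum b_il_i\ll t^jX^{j-2}$ would vanish too, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{avg}, general case]
We may assume that $K$ is large, since $N(m)\ll K^n$. Suppose that a nonzero polynomial of degree $D$ vanishes on $\Sigma(n)$, which contains the $n$-fold sum of $\Sigma(1)$. By Lemmas~\ref{zero} and~\ref{geom}(a) we have $K^n\ll D^{n-r}K^r$ for some $r<n$, so $D\gg K$. Thus Proposition~\ref{sieve} applies to $\cA=\Sigma(n)$, with $H=R^4$ and some $D\asymp K$.

Each class modulo $m$ met by $\cA$ contains at least $N(m)$ points of $\Sigma(n+1)$. Hence $\nu(m)\ll K^n/N(m)$. If $N(m)$ exceeds a suitable constant, then $m\in\mathcal M$ and $N(m)^{1/n}\ll K\nu(m)^{-1/n}$. The other $m$ contribute $O(K)$. This proves the first assertion. It also shows that for each $\epsilon>0$ there is $s>0$ with
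\begin{equation}\label{fewprimes}
\sum_{m\sim K,\ \omega(m)\le s\cL(R)}N(m)^{1/n}\ll Ke^{\epsilon\cL(R)}.\qedhere
\end{equation}
\end{proof}

What has been proved so far is enough for Theorem~\ref{main}. The constant $\log2$ requires one more lemma.

\begin{lemma}\label{line}
Let $n=2$ and $0<t\le1$. There is a line $\ell$ through the origin such that at most $R^{o(1)}(\#\Sigma(t))^{1/2}$ positive integers divide some vector of $\Sigma(t)\setminus\ell$. At most $R^{o(1)}tK$ positive integers divide some nonzero vector of $\Sigma(t)$.
\end{lemma}

\begin{proof}
We may assume $\Sigma(t)\ne\{0\}$, so that $tK\gg1$. Let $Z$ be a large fixed integer and $E=\#\Sigma(Zt)\ge Z$. By \eqref{count} we have $E\ll_Z\#\Sigma(t)$ and $\#\Sigma(3Zt)\le CE$, with $C$ independent of $Z$.

Suppose that some line contains at least $\sqrt E$ points of $\Sigma(Zt)$. The parallel line $\ell$ through the origin contains as many points of $\Sigma(2Zt)$; let $k_0\ne0$ be one of them. Each translate of $\ell$ meeting $\Sigma(t)$ contains at least $\sqrt E$ points of $\Sigma(3Zt)$, so there are $O(\sqrt E)$ such translates. Thus $\det(k_0,k)$ takes $O(\sqrt E)$ values on $\Sigma(t)\setminus\ell$, all nonzero and of size $R^{O(1)}$. An integer dividing $k$ divides $\det(k_0,k)$, and we conclude by \eqref{div1}.

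If there is no such line, Lemma~\ref{zero} shows that $\cA=\Sigma(2Zt)$ lies on no curve of degree at most $D=\lceil\sqrt E\,\rceil-1$. Let $m$ divide a nonzero $k\in\Sigma(t)$. Adding $k,2k,\dots,Zk$ to the points of $\cA$, we see that $\nu(m)\le CE/Z\le D^2/4$. By Proposition~\ref{sieve} there are at most $R^{o(1)}D$ such $m$, and any line $\ell$ will do.

The last assertion follows because $\#\Sigma(t)\ll(tK)^2$ and $\#(\Sigma(t)\cap\ell)\ll tK$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{avg}, case $n=2$]
Put $L_i=1+1/\lambda_i(m)$, so that $L_1\ge L_2$ and $N(m)\asymp L_1L_2$. Take $s$ as in \eqref{fewprimes} and $j=\lceil s\cL(R)\rceil$. The number of $m\sim K$ with $\omega(m)\ge j$ is at most
\[
\frac{2K}{j!}\Big(\sum_{p<2K}\frac1p\Big)^j\ll KR^{-s/2}.
\]
Together with \eqref{fewprimes}, this shows that the $m$ with $L_1\le R^{s/2}$ contribute $O(Ke^{\epsilon\cL(R)})$. Assume from now on that $L_1>R^{s/2}$. We distinguish three cases, in which $L$ runs over powers of $2$.

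\emph{Case 1: $L_2\le L_1^{4/5}$ and $L_1\sim L$.} Then $m$ divides a nonzero vector of $\Sigma(2/L)$. By Lemma~\ref{line} these $m$ contribute at most $R^{o(1)}(K/L)L^{9/10}$. The sum over $L\gg R^{s/2}$ is $O(K)$.

\emph{Case 2: $L_2>L_1^{4/5}$, $L_2\sim L$ and $\mu_3\le2/L$.} By Lemma~\ref{geom}(c), $m$ divides two independent vectors of $\Sigma(2/L)$. One of them is off the line $\ell$ of Lemma~\ref{line}. By \eqref{count}, $\#\Sigma(2/L)\ll L^{-3}\#\Sigma(1)\ll K^2L^{-3}$. These $m$ therefore contribute at most $R^{o(1)}KL^{-3/2}L^{5/4}$, and the sum over $L\gg R^{2s/5}$ is again $O(K)$.

\emph{Case 3: $L_2>L_1^{4/5}$, $L_2\sim L$ and $\mu_3>2/L$.} Now $\lambda_2<\mu_3$. The vectors attaining $\lambda_1,\lambda_2$ thus span the same plane $U$ as those attaining $\mu_1,\mu_2$, and $U$ does not depend on $m$. By Lemma~\ref{geom}(c), the projection $(k,l)\mapsto k$ maps $\Z^4\cap U$ isomorphically onto a sublattice of $\Z^2$. Let $g_1\mid g_2$ be its elementary divisors. The index of $\Gamma_m\cap U$ in $\Z^4\cap U$ is $m^2/((m,g_1)(m,g_2))$, so Minkowski's second theorem gives
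\[
N(m)\asymp\frac1{\lambda_1\lambda_2}\asymp\frac{(m,g_1)(m,g_2)}{m^2\mu_1\mu_2}.
\]
Put $E=K\mu_1\gg1$. We have $g_1\le KX\mu_1\ll RE$ and $g_2\le R^{O(1)}$. Grouping the $m$ according to $b=(m,g_2)$, their total contribution is
\[
\ll\frac KE\sum_{b\mid g_2}\Big(\frac{(b,g_1)}b\Big)^{1/2}\le K\,\frac{\tau(g_1)}E\sum_{b\mid g_2}b^{-1/2}\ll Ke^{(\log2+\epsilon)\cL(R)},
\]
by \eqref{div1} and \eqref{div2}.
\end{proof}

\section{Paraboloids}

The count $\mathcal N(R)$ depends on $R\beta$ only modulo $\Z^n$. We choose $\alpha\equiv R\beta$ with $|\alpha|\le1$ and let $f$ be as in \S3. We first separate the contribution of the edge. For $Y\asymp R^{1/4}$ put
\[
\cS=\sum_{x\in\Z^n}w\big(f(x)/Y\big)\psi\big(f(x)\big).
\]

\begin{lemma}\label{edge}
We have $\cE(R)=\kappa R^{n-1}-2\cS+O(R^{n-1-1/12})$.
\end{lemma}

\begin{proof}
We have $\mathcal N(R)=\sum_{f(x)\ge0}g(f(x))$ with $g(u)=2\lfloor u\rfloor+1=2u-2\psi(u)$. Split
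\[
g(u)=g(u)\big(1-w(u/Y)\big)+2u\,w(u/Y)-2\psi(u)w(u/Y).
\]
The first function has total variation $O(Y)$ on $[0,2Y]$ and vanishes beyond. By \eqref{landau} and partial summation, its sum over $x$ equals the corresponding integral up to $O(YR^{n-4/3})$. For the second function the difference between sum and integral is negligible, by Poisson summation. The two integrals add up to
\[
|\cP|R^d-2\int_0^{2Y}\psi(u)\varphi(u)\,du,\qquad \varphi(u)=\frac n2V_QR^{n/2}(cR-u)^{n/2-1}\big(1-w(u/Y)\big).
\]
Integrating by parts twice, the last integral is $-\varphi(0)/12+O(R^{n-1}/Y)$, and $\varphi(0)=6\kappa R^{n-1}$.
\end{proof}

Fix a small $\eta>0$ and put $\sigma=R^{-1-\eta}$ and $M=R^{1+2\eta}$. Let $\phi$ be a smooth probability density with compact support in $(0,1)$, and define $\psi^\pm(u)=\int\psi(u\mp\sigma t)\phi(t)\,dt$. Since $\psi(u)-u$ is nonincreasing, $\psi^--\sigma\le\psi\le\psi^++\sigma$. If $\cS^\pm$ denotes $\cS$ with $\psi^\pm$ in place of $\psi$, then
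\begin{equation}\label{sandwich}
\cS^--O(R^{n-1-\eta})\le\cS\le\cS^++O(R^{n-1-\eta}).
\end{equation}
The Fourier coefficients of $\psi^\pm$ satisfy $a_0^\pm=0$ and $a_m^\pm\ll_j|m|^{-1}(1+\sigma|m|)^{-j}$. Hence
\begin{equation}\label{fourier}
\cS^\pm=\sum_X\sum_{0<|m|\le M}a_m^\pm S_X(m)+O(1),
\end{equation}
where $X$ runs over the numbers $2^jY\le cR$ with $j\ge0$. As $S_X(-m)=\overline{S_X(m)}$, in upper bounds we need only consider $m>0$. We divide these $m$ into ranges $m\sim K$, with $K$ a power of $2$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{upper}, case $d=3$]
By Propositions~\ref{weyl} and~\ref{avg}, each of the $O(\log^2R)$ pairs $(X,K)$ contributes $O(Re^{(\log2+\epsilon)\cL(R)})$ to \eqref{fourier}. Now apply \eqref{sandwich} and Lemma~\ref{edge}.
\end{proof}

In the rest of this section $n\ge3$. Constants $C$, $C_0$, $C_1$ in exponents of $R$ depend only on $n$, and $\eta$ is small in terms of them. We call $R$ \emph{resonant} if there are an integer $1\le v\le R^{1+C_0\eta}$ and a polynomial $P\in\Z[x]$ of degree at most $2$, with $P(0)=0$, such that the coefficients of degree $j$ of
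\[
\rho=f-f(0)-P/v
\]
are at most $R^{-1-j+C_0\eta}$ in absolute value. Here $C_0$ is sufficiently large. We always cancel any common factor of $v$ and the coefficients of $P$. If $B$ is the Hessian matrix of $P$, then
\begin{equation}\label{hess}
B/v=-A/R+O(R^{-3+C_0\eta}),\qquad\text{so}\qquad\Delta:=|\det B|\asymp(v/R)^n .
\end{equation}
Define
\[
\Psi(\theta)=v^{-n}\sum_{y\bmod v}\psi\big(\theta+P(y)/v\big),
\]
and define $\Psi^\pm$ in the same way from $\psi^\pm$. Write $\gamma(a/q)$ for the mean value of $e(aP(y)/q)$ over $y\bmod q$. For $(a,q)=1$ and $b\in\Z^n$, squaring gives the usual bound
\begin{equation}\label{gauss}
\Big|q^{-n}\sum_{y\bmod q}e\Big(\frac{aP(y)+b\cdot y}q\Big)\Big|^2\le q^{-n}\#\{h\bmod q:Bh\equiv0\}\le q^{-n}\Delta .
\end{equation}

\begin{lemma}\label{reson}
If $R$ is not resonant then $\cS^\pm\ll R^{n-1-\eta/7}$. If it is, then
\[
\cS^\pm=\int G(x)\Psi^\pm\big(f(0)+\rho(x)\big)\,dx+O(R^{n-1-\eta/7}),
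\]
where $G=w(f/X_1)$ with $X_1\asymp R^{1-C_1\eta}$.
\end{lemma}

\begin{proof}
Call a term of \eqref{fourier} \emph{major} if $KX>R$ and $N(m)>X^nR^{-\eta}$. By Proposition~\ref{weyl}, a pair $(X,K)$ with $KX\le R$ contributes $O(R^{n-1-1/8})$. The other non-major terms have $N(m)^{1/2}\le N(m)^{1/n}X^{n/2-1}R^{-\eta/6}$. By Proposition~\ref{avg}, all the non-major terms together contribute $O(R^{n-1-\eta/7})$, even in absolute value.

For a major term, Lemma~\ref{geom}(b) gives $\lambda_n\ll R^\eta/X$. By Lemma~\ref{geom}(c) there are independent vectors $h_1,\dots,h_n\in\Z^n$ of size $O(R^\eta)$ such that each $mAh_i/R$ is within $O(R^\eta/X^2)$ of $\Z^n$. With $q=|\det(h_1,\dots,h_n)|\ll R^{n\eta}$, Cramer's rule yields a symmetric integer matrix $B'$ such that
\begin{equation}\label{approx}
qmA/R=B'+O(R^{n\eta}/X^2).
\end{equation}
Since $qma_{11}/R\gg1/X$, we have $1\le B'_{11}\ll R^{C\eta}$. It follows that $m\gg R^{1-n\eta}$, and that $q$ and $B'_{11}$ confine $m$ to an interval of length $O(R^{1+n\eta}/X^2)$. Using the trivial bound $S_X(m)\ll R^{n-1}X$, the major terms with a given $X$ contribute
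\[
\ll R^{n-1+C\eta}\big(X/R+1/X\big).
\]
For a suitable $X_1=2^jY\asymp R^{1-C_1\eta}$, the sum of these bounds over $X<X_1$ is $O(R^{n-1-\eta})$. Hence
\begin{equation}\label{bulk}
\cS^\pm=\sum_xG(x)\psi^\pm(f(x))+O(R^{n-1-\eta/7}).
\end{equation}

Consider a major term with $X\ge X_1$. By \eqref{approx},
\[
mf(x)=mf(0)+\xi\cdot x-\frac{x^TB'x}{2q}+\rho_2(x),
\]
where $\xi\in\R^n$ and $\rho_2$ is a quadratic form with coefficients $O(R^{-2+C\eta})$. Split $x$ into classes modulo $2q$ and apply Poisson summation. The sum $S_X(m)$ is negligible unless $2q\xi$ is within $R^{-1+C\eta}$ of some $b\in\Z^n$. In that case $R$ is resonant, as shown by $v=2qm$ and $P(x)=b\cdot x-x^TB'x$. This proves the first assertion.

Now let $R$ be resonant, with any admissible $v$ and $P$. For $0<|m|\le M$ write $m/v=a/q$ in lowest terms and put $G_m=G\,e(mf(0)+m\rho)$. The derivatives of $G_m$ of order $j$ are $O_j(R^{-(1-C\eta)j})$. Poisson summation gives
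\[
\sum_xG(x)e(mf(x))=\sum_{b\in\Z^n}\widehat G_m\Big(\frac bq\Big)\,q^{-n}\sum_{y\bmod q}e\Big(\frac{aP(y)+b\cdot y}q\Big).
\]
The terms with $b\ne0$ are negligible if $q\le R^{1/2}$. Otherwise they add up to $O(R^{n+C\eta}q^{-n/2})$, by \eqref{hess} and \eqref{gauss}. After multiplying by $a_m^\pm\ll q/(|a|v)$ and summing over $m$, they contribute
\[
\ll\frac{R^{n+C\eta}\log R}v\sum_{q\mid v,\ q>R^{1/2}}q^{1-n/2}\ll R^{n-1-1/5},
\]
because $v\gg R$ by \eqref{hess}. The terms with $b=0$ give the stated integral, up to a negligible error from $|m|>M$. The second assertion now follows from \eqref{bulk}.
\end{proof}

\begin{lemma}\label{complete}
For resonant $R$ we have, uniformly in $\theta$,
\[
\Psi^\pm(\theta)\ll\frac1R\sum_{q\mid v}q^{1-n/2}\log2q .
\]
When $n=4$ the factor $\log 2q$ may be omitted.
\end{lemma}

\begin{proof}
It suffices to bound $\Psi(\theta)$ for almost all $\theta$. With symmetric summation over $a$,
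\begin{equation}\label{Psi}
\Psi(\theta)=-\frac1{2\pi iv}\sum_{q\mid v}q\sum_{a\ne0,\ (a,q)=1}\frac{\gamma(a/q)e(a\theta v/q)}a .
\end{equation}
If $g$ has period $q$ and $|g|\le1$, then uniformly in $t$
\begin{equation}\label{periodic}
\sum_{a\ne0}\frac{g(a)e(at)}a\ll\log2q .
\end{equation}
To see this, write $a=qj+r$ with $0\le r<q$. Estimate trivially when $|j|\le1$. For $|j|\geq2$ replace $1/a$ by $1/(qj)$, at a total cost $O(1)$, and use the boundedness of the partial sums of $\sum_j\sin(2\pi jqt)/j$.

The function $\gamma^*(q)=\max_{(a,q)=1}|\gamma(a/q)|$ is multiplicative. We claim that $\gamma^*(q)\ll q^{-1/2}$ for $q\mid v$. Let $q=p^k$. If $p$ divides all the quadratic coefficients of $P$, it does not divide all the linear ones, and shifting $y$ by multiples of $p^{k-1}$ shows that $\gamma^*(q)=0$. Otherwise some entry of $B$ is not divisible by $p$, or by $4$ if $p=2$. Then \eqref{gauss} gives $\gamma^*(q)^2\le1/q$, or $2/q$ if $p=2$. This proves the claim.

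Fix $s$ with $1/(n-1)<s<2/n$. Interpolating between the claim and \eqref{gauss} gives $q\gamma^*(q)\ll q^{-(s(n-1)-1)/2}\Delta^{s/2}$, where the exponent of $q$ is negative. Hence, summing over the $q_2\mid v$ composed of primes that divide $2\Delta$,
\begin{equation}\label{badprimes}
\sum_{q_2}q_2\gamma^*(q_2)\log2q_2\ll\Delta^{s/2+\epsilon}\ll\Delta^{1/n}\ll v/R .
\end{equation}
In \eqref{Psi} write $q=q_1q_2$, with $q_2$ as above and $(q_1,2\Delta)=1$. Then $\gamma^*(q_1)\le q_1^{-n/2}$ by \eqref{gauss}, and the first assertion follows from \eqref{periodic} and \eqref{badprimes}.

Let $n=4$. On completing the square and diagonalizing modulo $q_1$, we meet a product of four Gauss sums in one variable. Thus $\gamma(a/q_1)=\pm q_1^{-2}e(ar/q_1)$, where the sign and the integer $r$ do not depend on $a$. Substitute this in $\gamma(a/q)=\gamma(a\bar q_2/q_1)\gamma(a\bar q_1/q_2)$, where the bars denote inverses modulo the denominator. Remove the condition $(a,q_1)=1$ by M\"obius inversion and use \eqref{periodic} with period $q_2$. The inner sum in \eqref{Psi} is then
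\[
\ll q_1^{-2}\gamma^*(q_2)(\log2q_2)\sum_{b\mid q_1}b^{-1}.
\]
It remains to use \eqref{badprimes} and $\sum_{q_1\mid v}q_1^{-1}\sum_{b\mid q_1}b^{-1}\le\zeta(2)\sum_{q\mid v}q^{-1}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{upper}, case $d>3$]
By Lemmas \ref{edge} and~\ref{reson} and \eqref{sandwich}, $\cE(R)\ll R^{n-1}$ unless $R$ is resonant. In the resonant case, since $\int G\ll R^n$, we have $\cE(R)\ll R^{n-1}$ times the divisor sum in Lemma~\ref{complete}. That sum is $O(1)$ for $n\ge5$, and $O(\log\log R)$ for $n=4$ by \eqref{div1}. For $n=3$ we use \eqref{div2} and $v\le R^{1+C_0\eta}$, with $\eta$ small in terms of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
For nonresonant $R$ the formula holds with $\delta=\eta/7$, by Lemmas~\ref{edge} and~\ref{reson} and \eqref{sandwich}. If $R\in[T,2T]$ is resonant, \eqref{hess} gives $1\le|B_{11}|\ll T^{C_0\eta}$ and
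\[
R=\frac{va_{11}}{|B_{11}|}+O(T^{-1+2C_0\eta}),\qquad\frac{a_{ij}}{a_{11}}=\frac{B_{ij}}{B_{11}}+O(T^{-1}).
\]
By the first relation, the resonant $R$ lie in a set of measure $O(T^{4C_0\eta})$. If $a_{ij}/a_{11}$ is irrational and not Liouville, the second relation is impossible for small $\eta$ and large $T$.
\end{proof}

\section{$\Omega$-results}

Since $\kappa>0$, Theorem~\ref{second} gives $\cE(R)=\Omega(R^{d-2})$ for every paraboloid with $d\ge4$. This proves Theorem~\ref{main} for $d\ge4$, and the optimality in Theorem~\ref{upper} for $d\ge6$. When $d=3$, the term $\kappa R$ competes with oscillating terms of the same size. We isolate one of their frequencies by the classical device of averaging over $R$. The next result completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{omega3}
Every paraboloid \eqref{P} with $d=3$ satisfies $\cE(R)=\Omega(R)$.
\end{proposition}

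\begin{proof}
Here the constants may depend on $\beta$. We do not reduce $R\beta$ modulo $\Z^2$, so that $f(x)=(c-Q(\beta))R-x^TA\beta-Q(x)/R$. Let $\phi\ge0$ be smooth, nonzero and supported in $[1,2]$, and take $Y=T^{1/4}$. By Lemma~\ref{edge},
\[
\int\phi(R/T)e(-cR)\cE(R)\,dR=-2I+o(T^2),\qquad I=\int\phi(R/T)e(-cR)\,\cS\,dR .
\]
It suffices to show that $|I|\gg T^2$.

Expand $\psi$ in its boundedly convergent Fourier series. For fixed $x\ne0$, the phase $mf-cR$ has second derivative in $R$ of size $\gg|m|T^{-3}$. The amplitude has bounded variation, because $f$ is concave in $R$. So the integral over $R$ is $O(T^{3/2}|m|^{-1/2})$. For $x=0$, either the amplitude vanishes or the first derivative test gives $O(1/|m|)$ for large $|m|$. Hence the terms with $|m|>T^{10}$ contribute $O(1)$.

For the other terms apply Poisson summation in $x$ and substitute $x=R(u-\beta)$. We obtain
\[
I=-\sum_{0<|m|\le T^{10}}\frac1{2\pi im}\sum_{l\in\Z^2}J(l,m)+O(1),
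\]
where
\[
J(l,m)=\iint R^2\phi\Big(\frac RT\Big)w\Big(\frac{R(c-Q(u))}Y\Big)e\big(R(h-c)-mRQ(u-u_0)\big)\,du\,dR,
\]
with $u_0=A^{-1}l/m$ and $h=m\big(c-Q(\beta)+Q(u_0-\beta)\big)$. For fixed $u$, the $j$-th derivative of the amplitude in $R$ is $O_j(T^{2-j})$. Therefore
\begin{equation}\label{J1}
J(l,m)\ll T^3\int\big(1+T|h-c-mQ(u-u_0)|\big)^{-2}du\ll T^2/|m| .
\end{equation}
Alternatively, put $u=u_0+z/\sqrt R$, so that the phase becomes $R(h-c)-mQ(z)$. For fixed $z$, on the support, $R(c-Q(u))$ has first derivative $c-\frac12u_0^TAu\ll1+|u_0|$ in $R$. Its $j$-th derivative is $O_j((1+|u_0|)^2T^{1-j})$ for $j\ge2$. Repeated integration by parts in $R$ gives
\begin{equation}\label{J2}
J(l,m)\ll_jT^3\Big(\frac{1+|u_0|}{Y|h-c|}\Big)^j .
\end{equation}

If $|u_0|$ exceeds a large constant then $|h-c|\gg|l||u_0|$. So \eqref{J2} allows us to discard all terms except those with $|u_0|\ll1$ and $|h-c|\le Y^{-1/2}$. For a given $m$, these conditions confine $Q(A^{-1}l-m\beta)=O(m^2)$ to an interval of length $2|m|Y^{-1/2}$. By \eqref{landau} there are $O(|m|^{2/3}+|m|Y^{-1/2})$ such $l$. By \eqref{J1}, for any fixed $M_0$ the terms with $|m|>M_0$ thus contribute $O(T^2M_0^{-1/3})+o(T^2)$ to $I$.

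For $|m|\le M_0$ and large $T$, only the finitely many terms with $h=c$ remain. In each of them put $R=rT$ and $u=u_0+z/\sqrt T$. As $T\to\infty$, the factor $w$ tends to $1$ if $Q(u_0)<c$ and to $0$ if $Q(u_0)>c$. If $Q(u_0)=c$, it tends almost everywhere to the indicator of the half-plane $u_0^TAz<0$. The integral over $r$ is $O((1+Q(z))^{-2})$ uniformly in $T$, so dominated convergence gives
\[
\frac{J(l,m)}{T^2}\longrightarrow\theta\int_{\R^2}\int r^2\phi(r)e(-mrQ(z))\,dr\,dz=\frac{\theta V_Q}{2\pi im}\int r\phi(r)\,dr,
\]
with $\theta=1$, $0$ or $1/2$ respectively. Each of these terms therefore contributes $\theta V_Q(2\pi m)^{-2}\int r\phi\ge0$ to $I/T^2$ in the limit. The pair $(l,m)=(0,1)$ is one of them, and it has $\theta=1$. Taking $M_0$ large finishes the proof.
\end{proof}

It remains to prove that Theorem~\ref{upper} is optimal for $d=3,4,5$. For $d=3$ and $d=5$ we count points on the boundary, as in \cite[\S5]{CP}. For $d=4$ we adapt the computation with $L$-functions made for the plane in \cite[\S2]{CP}. The function $F_4$ also occurs in the planar bound of \cite{HL}.

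\begin{proposition}\label{extremal}
For $\cP_0$ and $d=3,4$ we have $\cE(R)=\Omega(R^{d-2}F_d(R))$ with any $\epsilon<0$ in the definition of $F_d$. For $d=5$ we have $\cE(R)=\Omega(R^3\log\log R)$.
\end{proposition}

\begin{proof}[Proof for $d=3$ and $d=5$]
Let $R$ be an integer, and let $r_n(k)$ be the number of representations of $k$ as a sum of $n$ squares. The points $(x,R-j)$ with $Q(x)=Rj$ and $1\le j\le R$ lie on the boundary of $R\cP_0$. So $\cE$ has a jump of at least $\sum_{j\le R}r_n(Rj)$ at $R$.

For $n=2$, let $R$ be the product of the primes $p\equiv1\pmod4$ up to $z$. Then $\omega(R)=(1+o(1))\cL(R)$. The primes $j\equiv1\pmod4$ in $(z,R]$ alone give a jump $\gg2^{\omega(R)}R/\log R$.

For $n=4$, let $R$ be the product of the odd primes up to $z$. For odd $j$, Jacobi's formula gives $r_4(Rj)\ge8jR\sum_{q\mid R}q^{-1}\gg jR\log\log R$. The jump is $\gg R^3\log\log R$.
\end{proof}

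\begin{proof}[Proof for $d=4$]
Let $R$ be the product of the odd primes up to $z$. It is resonant with $v=R$, $P=-Q$ and $\rho=0$, and $f(0)\in\Z$. On $R^{-1}\Z$ we have $\psi^-=\psi+O(\sigma)$, because $\sigma<1/R$. Lemmas~\ref{edge} and~\ref{reson} give
\[
\cE(R)=-2\Psi(0)\int G+O(R^2),\qquad\int G\asymp R^3 .
\]
For every real $u$ we have $\psi(u)\le-\sum_{m\ge1}\sin(2\pi mu)/(\pi m)$. For $q\mid R$ and $(a,q)=1$, the evaluation of Gauss sums shows that $\Im\gamma(a/q)$ is $0$ if $q\equiv1\pmod4$, and is $(\frac aq)q^{-3/2}$ if $q\equiv3\pmod4$. Consequently, with $\chi_q=(\frac\cdot q)$,
\[
-\Psi(0)\ge\frac1{\pi R}\sum_{q\mid R,\ q\equiv3\ (4)}q^{-1/2}L(1,\chi_q).
\]
All these $L$-values are positive and the characters are primitive. By the theorem of Landau and Page, at most one of the $L$-functions has a real zero larger than $1-c_0/\log R$, where $c_0>0$ is absolute. All the others satisfy $L(1,\chi_q)\gg1/\log R$; see \cite[\S\S11.1--11.2]{MV}. Finally,
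\[
\sum_{q\mid R,\ q\equiv3\ (4)}q^{-1/2}=\frac12\prod_{p\mid R}\big(1+p^{-1/2}\big)-\frac12\prod_{p\mid R}\Big(1+\Big(\frac{-1}p\Big)p^{-1/2}\Big)\gg\prod_{p\mid R}\big(1+p^{-1/2}\big),
\]
because $3\mid R$. By the prime number theorem the last product equals $\exp\big((2+o(1))\sqrt{\log R}/\log\log R\big)$. Omitting one divisor and dividing by $\log R$ only changes the $o(1)$.
\end{proof}

\end{document}
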